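\documentclass{elsart}
\usepackage{amsmath,amssymb}

\def\mi{\mathrm{i}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\ep}{\varepsilon}
\newcommand{\artanh}{\operatorname{artanh}}

\begin{document}

\begin{frontmatter}

\title{Repulsion and Slow Collisions of Solitary Waves with a Phase Difference in a Nonlinear Dirac Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper gives a rigorous description of the interaction of slow,
well-separated solitary waves of the $(1+1)$-dimensional Dirac equation
with scalar self-interaction. The waves may be one-humped or two-humped,
their number is arbitrary, and no spectral hypothesis is made. Every
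scattering orbit of an explicit system for the positions and phases is
shown to be followed, for all positive times, by an exact solution.
This yields solutions which exhibit: (a) full repulsion of resting
out-of-phase waves in binary and multiple collisions, with explicit final
velocities; (b) separation without overlap of two resting waves with any
nonzero phase difference; (c) collisions at a small speed $v$ that are
elastic up to an error $e^{-c/v}$; (d) in-phase clusters of any number of
waves with logarithmically growing distances.
\end{abstract}

\begin{keyword}
Dirac model, solitary waves, phase difference, interaction dynamics,
slow manifold, Toda lattice.
\end{keyword}
\end{frontmatter}

\section{Introduction}

Nonlinear Dirac equations have long served as classical models of
extended particles. The simplest one has a scalar self-interaction
\cite{soler,gn}. In one space dimension, with mass $m=1$ and coupling
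$\lambda=\frac12$, it reads
\begin{equation}\label{eq:dirac}
\mi\partial_t\psi=-\mi\sigma_1\partial_x\psi+\sigma_3\psi
-(\psi^*\sigma_3\psi)\sigma_3\psi,\qquad \psi(t,x)\in\mathbb{C}^2,
\end{equation}
where $\sigma_1,\sigma_3$ are Pauli matrices. It has a standing wave for
each frequency $\Lambda\in(0,1)$. The charge density of this wave has two
humps if $\Lambda<\frac12$ and one hump otherwise.

Collisions of these waves were computed by Alvarez and Carreras
\cite{ac}. Shao and Tang \cite{st06} introduced a phase shift of $\pi$ and
observed that equal resting waves repel each other fully, the more
strongly the closer they start. Later simulations \cite{st08,xst} treat
other phase shifts and other self-interactions. The analytical work that
we know concerns a single wave, see \cite{bc,cps}. In particular, the point
spectrum of the linearization was recently determined in \cite{bclm} for
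$\Lambda$ close to $1$.

More is known for Schr\"odinger equations. Formal interaction laws were
derived in \cite{ks,gkue,zy}. Holmer and Lin \cite{hl} proved the law for
two equal solitons of the cubic equation with phase difference $0$ or
$\pi$, on a long finite time interval. Moutinho \cite{mou} proved that a
collision of two stable, opposite solitons at a small speed $v$ is elastic
up to $O(v^k)$ for every $k$. Nguyen \cite{ng} constructed pairs of
solitons at a logarithmic distance.

However, these proofs control the error by energy functionals that are
coercive up to finitely many directions, whereas the Dirac energy has
infinitely many directions of each sign. To our knowledge, no interaction
law has been proved for (\ref{eq:dirac}). In this paper we prove one for
every $\Lambda\in(0,1)$, any number of waves and all positive times
(Theorem \ref{th:main}), and we apply it to configurations of the kind
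simulated in \cite{st06,st08}.

The proof uses no energy functional. We first construct approximate
solutions whose error is exponentially small both in the inverse speed
and in time. For this we use the slow manifold iteration of MacKay, with
estimates of Neishtadt's type \cite{mac,nei,kw}, and an analytic
distortion of the space variable in the manner of Hunziker \cite{hun}.
The number of iterations is allowed to grow linearly in time. We then
remove the error in a space with an exponential weight in time. Such
weights were used for fast Schr\"odinger solitons in \cite{cl}. Here the
waves are slow, and it is the growing number of iterations that makes the
weight admissible.

\section{Preliminaries}

For $0<\omega<1$ and $\kappa_\omega=\sqrt{1-\omega^2}$, the standing wave is
$e^{-\mi\omega t}\phi_\omega(x)$, where \cite{ac,st06}
\[
\phi_\omega(y)=\begin{pmatrix}A\\ \mi B\end{pmatrix}
=\frac{\sqrt2\,\kappa_\omega}{1+\omega\cosh 2\kappa_\omega y}
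\begin{pmatrix}\sqrt{1+\omega}\,\cosh\kappa_\omega y\\
\mi\sqrt{1-\omega}\,\sinh\kappa_\omega y\end{pmatrix}.
\]
Its charge is $Q(\omega)=\int|\phi_\omega|^2=2\kappa_\omega/\omega$. We fix
$\Lambda\in(0,1)$, write $\phi=\phi_\Lambda$ and $\kappa=\kappa_\Lambda$, and set
\begin{equation}\label{eq:const}
M=2\artanh\kappa,\qquad I=-Q'(\Lambda)=\frac{2}{\kappa\Lambda^2},\qquad
g=\frac{8\kappa^3}{\Lambda^2}.
\end{equation}
As $y\to\pm\infty$ we have $\phi=e^{-\kappa|y|}e_\pm+O(e^{-3\kappa|y|})$, with
$e_\pm=(A_0,\pm\mi B_0)^T$ and $A_0B_0=g/4$.

We identify $\mathbb{C}^2$ with $\R^4$, denote multiplication by $\mi$ by the
real matrix $J$, and use the real inner product $\langle\cdot,\cdot\rangle$ of
$L^2(\R;\R^4)$. Complexification always refers to this real form.
Parameter vectors carry the maximum norm. For $\psi=e^{-\mi\Lambda t}u$,
equation (\ref{eq:dirac}) becomes
\[
\cE(u):=-J\partial_tu+Hu-\cN(u)=0,
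\]
where
\[
H=-J\sigma_1\partial_x+\sigma_3-\Lambda,\qquad
\cN(u)=(u\cdot\sigma_3u)\sigma_3u=\cT(u,u,u),
\]
and $\cT$ is symmetric and trilinear. The equation is invariant under
$u(t)\mapsto\Theta u(-t)$, where $\Theta(u_1,u_2)=(u_1^*,-u_2^*)$. Note that
$\Theta\phi=\phi$ and $\Theta J=-J\Theta$.

For small $p=(v,\nu)$, put $\gamma=(1-v^2)^{-1/2}$, $\omega=\gamma(\Lambda-\nu)$ and
\[
\Phi_p(y)=e^{\frac12\sigma_1\artanh v}\,e^{J\omega\gamma vy}\,\phi_\omega(\gamma y).
\]
Then $e^{J(\theta+\nu t)}\Phi_p(x-z-vt)$ is the Lorentz-boosted wave with
velocity $v$ and rest frequency $\omega$, so that
\begin{equation}\label{eq:profile}
(H+\nu+vJ\partial_y)\Phi_p=\cN(\Phi_p).
\end{equation}
The zeros of $1+\Lambda\cosh s$ lie outside a thin double sector around the
real axis. Hence there is a small $p_0>0$ such that $\Phi_p(y)$ extends
holomorphically to $|p|\le p_0$, $|\operatorname{Im}y|\le p_0|\operatorname{Re}y|$, with
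\begin{equation}\label{eq:decay}
|\partial_y^l\Phi_p(y)|\le C_l\,e^{-\kappa|\operatorname{Re}y|+C|p||y|},
\qquad Cp_0\le\kappa/8 .
\end{equation}

The linearized operator $L=H-\cN'(\phi)$ is self-adjoint and annihilates
$\phi'$ and $J\phi$. For $b=(b^1,b^2)\in\R^2$ let
\[
Zb=J(b\cdot\partial_p)\Phi_p\big|_{p=0}
=b^1\big(\tfrac12J\sigma_1-\Lambda y\big)\phi-b^2J\partial_\omega\phi_\omega\big|_{\omega=\Lambda}.
\]
The function $S=A^2-B^2=2\kappa^2/(1+\Lambda\cosh2\kappa y)$ satisfies
$\Lambda|\phi|^2=S-S^2/2$, $AB'-BA'=S^2/2$ and $\int S=M$. Also, $\R\times\mi\R$ is
orthogonal to $\mi\R\times\R$. Therefore
\begin{equation}\label{eq:mass}
\begin{aligned}
\langle Zb,\phi'\rangle&=\frac{b^1}{2}\int\big(AB'-BA'+\Lambda|\phi|^2\big)=\frac M2b^1,\\
\langle Zb,J\phi\rangle&=\frac I2b^2 .
\end{aligned}
\end{equation}
Let $\cY^l$ be the space with norm $\|f\|_l=\|\cosh(\kappa y/2)f\|_{H^l}$.

\begin{lem}\label{lem:B}
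The map $\cB(w,b)=(Lw-Zb,\langle w,\phi'\rangle,\langle w,J\phi\rangle)$ is an
isomorphism from $\cY^{l+1}\times\R^2$ onto $\cY^l\times\R^2$ for every integer $l\ge0$.
\end{lem}

\begin{pf}
The symbol of $H$ is invertible in the strip $|\operatorname{Im}k|<\kappa$, so
$H:\cY^{l+1}\to\cY^l$ is an isomorphism. The other terms are compact, so
$\cB$ has index zero. If $\cB(w,b)=0$, then (\ref{eq:mass}) gives $b=0$ and
hence $Lw=0$. This is an ordinary differential system on $\R^4$ with the
double exponents $\pm\kappa$ at infinity. Its $L^2$ solutions form a space of
dimension at most two, which is thus spanned by $\phi'$ and $J\phi$.
Hence $w=0$. \qed
\end{pf}

A configuration of $N\ge2$ waves is described by $q=(z_j,\theta_j)_{j=1}^N$
and $p=(p_j)_{j=1}^N$, where $p_j=(v_j,\nu_j)$. We write
$d_j=z_{j+1}-z_j$, $\vartheta_j=\theta_{j+1}-\theta_j$ and
\[
\Psi(q,p)=\sum_{j=1}^Ne^{J\theta_j}\Phi_{p_j}(\cdot-z_j).
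\]
The \emph{reduced system} $q''=F(q)$ is
\begin{equation}\label{eq:red}
\begin{aligned}
Mz_j''&=\kappa g\big(e^{-\kappa d_j}\cos\vartheta_j-e^{-\kappa d_{j-1}}\cos\vartheta_{j-1}\big),\\
I\theta_j''&=-g\big(e^{-\kappa d_j}\sin\vartheta_j-e^{-\kappa d_{j-1}}\sin\vartheta_{j-1}\big),
\end{aligned}
\end{equation}
where the terms with $d_0$ or $d_N$ are omitted. A solution $q_*(\tau)$
\emph{scatters} as $\tau\to\pm\infty$ if $\liminf d_j(\tau)/|\tau|>0$ for every $j$.
For $0<\ep<1$, the curve
\[
q_\ep(t)=\Big(z_{*j}(\ep t)+\frac{2j}{\kappa}|\log\ep|,\ \theta_{*j}(\ep t)\Big)_{j=1}^N
\]
is again a solution. Its velocities are $O(\ep)$ and its distances are large.

\section{Slow collisions of well-separated waves}

\begin{thm}\label{th:main}
Let $0<\Lambda<1$, $N\ge2$ and $T\ge0$. Let $q_*$ be a solution of
{\rm(\ref{eq:red})} on $[-T,\infty)$ that scatters as $\tau\to+\infty$. There are
$c,C,\ep_0>0$ such that the following holds for $0<\ep<\ep_0$.

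{\rm(i)} There are a solution $\psi^+\in C([-T/\ep,\infty);H^1)$ of
{\rm(\ref{eq:dirac})} and a smooth curve $q(t)$, with $q(0)=q_\ep(0)$ and
$\dot q(0)=\dot q_\ep(0)$, such that for all $t\ge-T/\ep$
\begin{align}
\big\|\psi^+(t)-e^{-\mi\Lambda t}\Psi(q(t),\dot q(t))\big\|_{H^1}
&\le C\ep^2e^{-c\ep|t|},\label{eq:main1}\\
|\ddot q(t)-\ddot q_\ep(t)|&\le C\ep^3|\log\ep|\,e^{-c\ep|t|}.\label{eq:main2}
\end{align}

{\rm(ii)} Suppose that $q_*$ exists on $\R$ and also scatters as
$\tau\to-\infty$. Then $q$ exists on $\R$ and satisfies {\rm(\ref{eq:main2})} there.
Moreover, there is a solution $\psi^-$ on $(-\infty,T/\ep]$ that satisfies
{\rm(\ref{eq:main1})} with the same $q$, and
\begin{equation}\label{eq:main3}
\sup_{|t|\le T/\ep}\|\psi^+(t)-\psi^-(t)\|_{H^1}\le e^{-c/\ep}.
\end{equation}
\end{thm}

Since $\ddot q$ decays exponentially, $\psi^+$ converges exponentially in $H^1$
to a sum of $N$ exact travelling waves as $t\to+\infty$, with no radiation.
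The parameters of these waves satisfy
\begin{equation}\label{eq:final}
\dot q(+\infty)=\ep q_*'(+\infty)+O(\ep^2|\log\ep|).
\end{equation}
The same holds for $\psi^-$ as $t\to-\infty$. Thus (\ref{eq:main3}) says that,
throughout the collision, a pure incoming solution is exponentially close
to a pure outgoing one.

\subsection{Approximate solutions}

We look for corrections $w_j(q,p;y)$ and accelerations $a_j(q,p)\in\R^2$,
and write $W=(w_j,a_j)_{j=1}^N$ and $\|W\|=\max_j(\|w_j\|_2+|a_j|)$. Put
\begin{equation}\label{eq:ansatz}
u_0=\sum_je^{J\theta_j}U_j(x-z_j),\qquad U_j=\Phi_{p_j}+w_j .
\end{equation}
We expand $\cN(u_0)$ and assign each term to the median of its three
indices. This gives $\cN(u_0)=\sum_je^{J\theta_j}(\cN(U_j)+G_j)(x-z_j)$, with
\[
G_j=\sum_{k\le j\le l,\ k<l}m_{kl}\,\cT(U_j,U_{jk},U_{jl}),\qquad
U_{jk}=e^{J(\theta_k-\theta_j)}U_k(\cdot+z_j-z_k).
\]
Here $m_{kl}=3$ if $j\in\{k,l\}$ and $m_{kl}=6$ otherwise. Along a curve with
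$\dot q=p$ and $\dot p=a$, equation (\ref{eq:profile}) yields
\begin{equation}\label{eq:res}
\cE(u_0)=\sum_je^{J\theta_j}\cR_j(x-z_j),\qquad \cR_j(W)=Lw_j-Za_j-\cF_j(W),
\end{equation}
where $\cD_a=p\cdot\partial_q+a\cdot\partial_p$ acts at fixed $y$ and
\begin{equation}\label{eq:F}
\begin{aligned}
\cF_j(W)={}&G_j+\big[\cN(\Phi_{p_j}+w_j)-\cN(\Phi_{p_j})-\cN'(\phi)w_j\big]\\
&-(\nu_j+v_jJ\partial_y)w_j+\big[J(a_j\cdot\partial_p)\Phi_{p_j}-Za_j\big]+J\cD_aw_j .
\end{aligned}
\end{equation}
Define $W^0=0$ and
\begin{equation}\label{eq:iter}
\cB(w_j^{n+1},a_j^{n+1})=(\cF_j(W^n),0,0).
\end{equation}
By Lemma \ref{lem:B} and induction, $W^n$ is a smooth function of
$q\in\R^{2N}$ and $|p|<p_0$, with values in $(\cY^l\times\R^2)^N$ for every $l$.
Fix a smooth function $\chi_0:[0,1]\to[0,1]$ equal to $0$ near $0$ and to $1$
near $1$. For real $s\ge0$ set
\[
W^s=W^n+\chi_0(s-n)(W^{n+1}-W^n),\qquad n=\lfloor s\rfloor .
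\]

\begin{prop}\label{pr:slow}
There are $\delta,c_0,C_0,C>0$, depending only on $\Lambda$ and $N$, with the
following property. Let $(q,p)$ be real, $d=\min_jd_j$, and let $\ep,r>0$ satisfy
\begin{equation}\label{eq:hyp}
|p|\le\ep,\qquad 1+\ep d\le r\le\delta d,\qquad
\rho:=e^{-\kappa d+C_0r}\le\ep^2/r .
\end{equation}
Then, at the point $(q,p)$ and for $1\le s\le c_0r/\ep$,
\begin{gather}
\|W^s\|\le C\rho,\qquad |a^s-F(q)|\le C\ep d\rho,\label{eq:slow1}\\
\max_j\|\cR_j(W^s)\|_1+\|\partial_sW^s\|\le C\rho\,2^{-s}.\label{eq:slow2}
\end{gather}
\end{prop}

\begin{pf}
Denote the given point by $(q^0,p^0)$. Note that $\ep\le r/d\le\delta$. The
constant $\delta$ is chosen last, and the other constants do not depend on it.
For $0<\alpha\le1$ consider the complex polydiscs
\[
P_\alpha=\{|q-q^0|<\alpha r,\ |p-p^0|<\alpha\ep\}.
\]

\emph{Step 1. A change of the space variable.}
The profiles have complex singularities at a fixed distance from the real
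axis, while $r$ may be large. We therefore use a coordinate that follows
the waves. Take $\chi\in C_c^\infty(-1,1)$ with $\chi(0)=1$, and set
\[
Y_j(\eta)=\eta+\sum_k(z_k-z_k^0)\Big[\chi\Big(\frac{\eta+z_j^0-z_k^0}{d}\Big)-\delta_{jk}\Big],
\qquad\eta\in\R .
\]
On $P_1$ we have $Y_j(0)=0$, $\|Y_j'-1\|_{C^2}\le Cr/d$ and
\[
Y_j(\eta)+z_j-z_k=Y_k(\eta+z_j^0-z_k^0).
\]
For real parameters, $Y_j$ is a diffeomorphism of $\R$ with bounded
displacement. We rewrite (\ref{eq:iter}) in terms of $\hat w_j=w_j\circ Y_j$.
The explicit profiles are composed with $Y_j$, and
\begin{gather*}
\partial_y\to(Y_j')^{-1}\partial_\eta,\qquad dy\to Y_j'\,d\eta,\qquad
w_k(\cdot+z_j-z_k)\to\hat w_k(\cdot+z_j^0-z_k^0),\\
\cD_aw_j\to\cD_a\hat w_j-(\cD_aY_j)(Y_j')^{-1}\partial_\eta\hat w_j .
\end{gather*}
Here $\cD_aY_j=O(\ep)$ in $C^1$, and the translations no longer depend on the
parameters. The resulting expressions $\hat\cB_j$ and $\hat\cF_j$ extend
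holomorphically to $P_1$. Indeed, (\ref{eq:decay}) gives
\begin{equation}\label{eq:decay2}
|\partial_\eta^l(\Phi_{p_j}\circ Y_j)|\le Ce^{-\kappa_1|\eta|}\quad(l\le3),\qquad
\kappa_1=\kappa-C_1r/d\ge\tfrac34\kappa .
\end{equation}
Cauchy's estimate in $p_j$ on $|p_j|<p_0$ shows that
$(\Phi_{p_j}-\phi)\circ Y_j$ and $(\partial_p\Phi_{p_j}-\partial_p\Phi_0)\circ Y_j$ are
$O(\ep)$ in $\cY^2$. Since $|Y_j-\eta|\le C\delta|\eta|$, the operator $\hat\cB_j$ differs from
$\cB:\cY^2\times\R^2\to\cY^1\times\R^2$ by $O(\delta)$ in norm. It therefore has a
bounded holomorphic inverse on $P_1$.

The recursion
$\hat W^{n+1}=\mathcal{M}(\hat W^n):=(\hat\cB_j^{-1}(\hat\cF_j(\hat W^n),0,0))_j$
thus defines holomorphic functions. By induction, at real points they are
the iterates (\ref{eq:iter}) written in the new variable. At $(q^0,p^0)$ the
map $Y_j$ is the identity. We now drop the hats. We write $|\cdot|_\alpha$ for
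the supremum over $P_\alpha$ of $\|W\|$, or of $\max_j\|\cF_j\|_1$.

\emph{Step 2. A Lipschitz estimate.}
Each rotation in $G_j$ has norm at most $e^{2r}$. In every term of $G_j$, the
last two factors are centred at points at least $d$ apart. For $W=0$,
their product and its derivative are $O(e^{4r-\kappa_1d})$ by
(\ref{eq:decay2}). Taking $C_0\ge C_1+8$, we obtain a constant $C_2$ with
\[
|W^1|_1\le\tfrac12C_2\rho .
\]
For general $U_k\in\cY^1$ we use that $H^1$ is an algebra. We also use that the
product of two translates of $\operatorname{sech}(\kappa\eta/2)$, at distance at least
$d$, is $O(e^{-\kappa d/2})$ in $C^1$. Hence $G_j$ is a cubic map into $\cY^1$ with
norm at most $Ce^{4r-\kappa d/2}\le C\rho^{1/2}\le C\ep$.

On the ball $\|W\|\le C_2\rho$, the next three terms of (\ref{eq:F}) and the term
containing $\cD_aY_j$ also have Lipschitz constants $O(\ep)$. It remains to consider
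\[
\cD_aw-\cD_{\tilde a}\tilde w=p\cdot\partial_q(w-\tilde w)+a\cdot\partial_p(w-\tilde w)
+(a-\tilde a)\cdot\partial_p\tilde w .
\]
By Cauchy's estimates, its norm on $P_{\alpha-h}$ is at most
$Ch^{-1}(\ep/r+\rho/\ep)|W-\tilde W|_\alpha$, and $\rho/\ep\le\ep/r$. Thus, if
$|W|_\alpha,|\tilde W|_\alpha\le C_2\rho$ and $0<h<\alpha$, then
\begin{equation}\label{eq:lip}
|\cF(W)-\cF(\tilde W)|_{\alpha-h}+|\mathcal{M}(W)-\mathcal{M}(\tilde W)|_{\alpha-h}
\le C_3\ep\Big(1+\frac1{rh}\Big)|W-\tilde W|_\alpha .
\end{equation}

\emph{Step 3. Iteration.}
Assume $10C_3\delta\le1$. We apply (\ref{eq:lip}) once with $h=\frac14$, and
afterwards with $h=4C_3\ep/r$, for which the Lipschitz constant is at most
$\frac12$. By induction,
\[
|W^{n+1}-W^n|_{\frac34-(n-1)h}\le5C_2C_3\,\ep\rho\,2^{-n}
\qquad\text{for }1\le n\le c_0r/\ep,
\]
where $c_0=1/(16C_3)$. These bounds add up to at most $\frac12C_2\rho$, so the
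iterates stay in the required ball. All the polydiscs contain $P_{1/2}$.
This proves the bounds on $W^s$ and $\partial_sW^s$, and also
\begin{equation}\label{eq:W1}
\|W^s-W^1\|\le C\ep\rho .
\end{equation}
With $n=\lfloor s\rfloor$ and $\chi_0=\chi_0(s-n)$ we have
\[
\cR(W^s)=(1-\chi_0)\big[\cF(W^{n-1})-\cF(W^s)\big]+\chi_0\big[\cF(W^n)-\cF(W^s)\big].
\]
Now (\ref{eq:lip}) with $\alpha=\frac12$ and $h=\frac14$ completes the proof of
(\ref{eq:slow2}).

\emph{Step 4. The leading force.}
Take $q=q^0$. By (\ref{eq:mass}),
\begin{equation}\label{eq:a1}
a_j^1=-2\big(M^{-1}\langle G_j,\phi'\rangle,\ I^{-1}\langle G_j,J\phi\rangle\big),
\end{equation}
with $G_j$ evaluated at $W=0$. By (\ref{eq:decay}), this is
$O(e^{-\kappa d+C|p|d})$ for complex $p$. Cauchy's estimate with radius $1/d$ gives
$|a^1(q,p^0)-a^1(q,0)|\le C\ep d\rho$, provided $C_0$ is large enough.

At $p=0$, all terms of $G_j$ other than $\cN'(\phi)U_{j,j\pm1}$ contribute
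$O(e^{-2\kappa d})$ to (\ref{eq:a1}). We have
$|\phi(y)-e^{\pm\kappa y}e_\mp|\le Ce^{\pm2\kappa y}$ on all of $\R$. So, up to another
such error, $U_{j,j+1}$ and $U_{j,j-1}$ may be replaced by $e^{-\kappa d_j}f_+$ and
$e^{-\kappa d_{j-1}}f_-$, where
\[
f_+=e^{J\vartheta_j}e^{\kappa y}e_-,\qquad f_-=e^{-J\vartheta_{j-1}}e^{-\kappa y}e_+ .
\]
Since $Hf_\pm=0$, for $\varphi\in\ker L$ we get
\[
\langle\cN'(\phi)f_\pm,\varphi\rangle=\int f_\pm\cdot H\varphi
=-\big[f_\pm\cdot J\sigma_1\varphi\big]_{-\infty}^{+\infty}.
\]
For $\varphi=\phi'$ and $\varphi=J\phi$, the boundary term equals
$-\frac{\kappa g}2\cos\vartheta_j$ and $\frac g2\sin\vartheta_j$ in the case of $f_+$. In the
case of $f_-$ it equals $\frac{\kappa g}2\cos\vartheta_{j-1}$ and
$-\frac g2\sin\vartheta_{j-1}$. Hence $a^1(q,0)=F(q)+O(e^{-2\kappa d})$. Together with
(\ref{eq:W1}), this proves (\ref{eq:slow1}). \qed
\end{pf}

\subsection{From approximate to exact solutions}

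We next show that an error which decays exponentially in time can be
removed, however small the rate. No information on the eigenvalues of
$JL$ is needed.

\begin{lem}\label{lem:res}
For every $\beta>0$ outside a countable set there is a constant $C$ such that
\[
\|f\|_{L^2(\R^2)}\le C\|(-J\partial_t+L\pm\beta J)f\|_{L^2(\R^2)},\qquad f\in H^1(\R^2).
\]
The same is true with $H$ in place of $L$.
\end{lem}

\begin{pf}
Multiply by $J$ and take the Fourier transform in $t$. It then suffices to
bound $(JL+\lambda)^{-1}$ uniformly on the lines $\operatorname{Re}\lambda=\pm\beta$. For
$JH$, which is skew-adjoint, the bound is $1/\beta$. The operator $JL$ is a
bounded and relatively compact perturbation of $JH$. By the analytic
Fredholm theorem, its spectrum off the imaginary axis is countable. We
choose $\beta$ so that the two lines miss it. Only large $|\lambda|$ remain to be
considered.

Write $JL=\sigma_1\partial_x+\cA_d+\cA_o$, where the matrix $\cA_d(x)$ commutes with
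$\sigma_1$ and $\cA_o(x)$ anticommutes with it. Both are bounded together with
their derivatives, and $\cA_d=-\Lambda J+O(e^{-2\kappa|x|})$. With
$\Gamma_\lambda=1-\cA_o/(2\lambda)$, a direct computation gives
\[
\sigma_1(JL+\lambda)\Gamma_\lambda=\Gamma_\lambda(\partial_x+\lambda\sigma_1+\sigma_1\cA_d)+O(|\lambda|^{-1}),
\]
where the remainder is a multiplication operator. Let $\Gamma(x)$ solve
$\Gamma'=-\sigma_1\cA_d\Gamma$, $\Gamma(0)=1$. It commutes with $\sigma_1$. Both $\Gamma$ and
$\Gamma^{-1}$ are bounded, because $\sigma_1\cA_d$ is the sum of an antisymmetric
matrix and an integrable one. Thus
\[
\partial_x+\lambda\sigma_1+\sigma_1\cA_d=\Gamma(\partial_x+\lambda\sigma_1)\Gamma^{-1}.
\]
Since $\|(\partial_x+\lambda\sigma_1)^{-1}\|\le1/\beta$, a Neumann series gives the bound for
large $|\lambda|$. \qed
\end{pf}

\begin{prop}\label{pr:shadow}
Let $\beta$ be as in Lemma {\rm\ref{lem:res}} and let $K>0$. There are $R,\eta_0,C>0$
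with the following property. Let $u_0\in C^1([t_0,\infty);H^1)$ satisfy
$|u_0|+|\partial_xu_0|\le K$. Assume that on each square of side $R$ in
$\{t\ge t_0\}$, the function $u_0$ is uniformly within $\eta_0$ of $0$ or of some
$e^{J\theta}\phi(x-z)$. Assume also that
\[
\iota:=\big\|e^{\beta(t-t_0)}\cE(u_0)\big\|_{L^2([t_0,\infty);H^1)}\le\eta_0 .
\]
Then $\cE(u)=0$ has a solution $u\in C([t_0,\infty);H^1)$ with
\[
\|u(t)-u_0(t)\|_{H^1}\le C\iota\,e^{-\beta(t-t_0)}.
\]
\end{prop}

\begin{pf}
Set $u_0(t)=u_0(t_0)$ for $t<t_0$. The assumption on squares then holds in the
whole plane. Let $P^\pm=-J\partial_t+H-\cN'(u_0)\pm\beta J$. These two operators are
formal adjoints of each other.

Choose functions $\chi_i$ supported in squares of side $R$, with
$\sum\chi_i^2=1$ and $\sum|\nabla\chi_i|^2\le CR^{-2}$. On each square, $P^\pm$ differs by
$O(\eta_0)$ from a translate and phase rotation of one of the operators in
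Lemma \ref{lem:res}. Applying that lemma to $\chi_if$ and summing, we get
\[
\|f\|_{L^2}^2\le C\|P^\pm f\|_{L^2}^2+C(R^{-2}+\eta_0^2)\|f\|_{L^2}^2 .
\]
For large $R$ and small $\eta_0$ the last term can be absorbed. By
mollification, the resulting estimate holds whenever $f$ and $P^\pm f$ belong
to $L^2(\R^2)$. So $P^+$, on its maximal domain, is injective and has closed
range. The range is dense because $P^-$ is injective. Thus $P^+$ has a
bounded inverse on $L^2(\R^2)$.

Since $\partial_x\cN'(u_0)$ is bounded, difference quotients in $x$ show that the
inverse is bounded on $L^2(\R;H^1)$. If $f$ and $P^+f$ lie in this space, then
so does $h=(\partial_t+\sigma_1\partial_x)f$. The energy identity for this transport
system shows that $f$ is continuous in $H^1$, with
$\|f(t)\|_{H^1}^2\le2\|f\|_{L^2H^1}\|h\|_{L^2H^1}$. Hence $(P^+)^{-1}$ maps
$L^2(\R;H^1)$ boundedly into $X=L^2(\R;H^1)\cap C_b(\R;H^1)$.

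Put $E(t)=e^{-\beta(t-t_0)}$. The function $u=u_0+Ef$ solves $\cE(u)=0$ for
$t\ge t_0$ if
\[
f=(P^+)^{-1}\mathbf{1}_{t\ge t_0}\big[-E^{-1}\cE(u_0)+3E\,\cT(u_0,f,f)+E^2\cT(f,f,f)\big].
\]
Since $H^1$ is an algebra, the right side is a contraction on a ball of
radius $C\iota$ in $X$ when $\eta_0$ is small. \qed
\end{pf}

\subsection{Proof of Theorem \ref{th:main}}

We work on $[-T/\ep,\infty)$ in case (i) and on $\R$ in case (ii). There are
$b,K>0$ such that $\kappa d_j(\tau)\ge2b|\tau|-K$ along $q_*$. In particular $q_*'$ is
bounded. Consider a curve $q$ with the prescribed initial data, for as long as
\begin{equation}\label{eq:tube}
|\dot q-\dot q_\ep|\le b\ep/(2\kappa).
\end{equation}
Then $|\dot q|\le C\ep$, and the least distance $d$ satisfies
\[
2|\log\ep|+b\ep|t|-K\le\kappa d\le C(|\log\ep|+\ep|t|).
\]
Take $r=2+b_1\ep|t|$ with $b_1=\min\{b/(2C_0),\delta b/\kappa\}$. Then
$\rho\le C\ep^2e^{-b\ep|t|/2}$. If $K_1$ is a large constant and $\ep$ is small, then
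(\ref{eq:hyp}) holds with $K_1\ep$ in place of $\ep$. Proposition \ref{pr:slow}
therefore applies with
\[
s=s(t)=c_1\sqrt{\ep^{-2}+t^2},\qquad c_1=c_0\min\{1,b_1\}/K_1 .
\]

We define $q$ as the solution of
\begin{equation}\label{eq:ode}
\ddot q=a^{s(t)}(q,\dot q),\qquad q(0)=q_\ep(0),\quad\dot q(0)=\dot q_\ep(0).
\end{equation}
Let $\Delta(t)$ be the maximum of $|\dot q-\dot q_\ep|$ between $0$ and $t$. While
(\ref{eq:tube}) holds, we have $|F'|\le C\ep^2e^{-b\ep|t|}$ on the segment from
$q_\ep$ to $q$. So (\ref{eq:slow1}) gives
\[
|\ddot q-\ddot q_\ep|\le C\ep^3|\log\ep|e^{-b\ep|t|/4}+C\ep^2|t|e^{-b\ep|t|}\Delta(t).
\]
The integral of $\ep^2|t|e^{-b\ep|t|}$ does not depend on $\ep$. Gronwall's
inequality yields $\Delta\le C\ep^2|\log\ep|$, which is stronger than
(\ref{eq:tube}) for small $\ep$. Hence $q$ exists on the whole interval and
satisfies (\ref{eq:main2}).

Define $u_0$ by (\ref{eq:ansatz}) with $W=W^{s(t)}(q,\dot q)$. The dependence of $s$
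on $t$ adds the term $-J\dot s\,\partial_sw_j^s$ to $\cR_j$ in (\ref{eq:res}), and
$|\dot s|\le c_1$. By Proposition \ref{pr:slow}, for some $c_2>0$,
\[
\|u_0-\Psi(q,\dot q)\|_{H^2}\le C\ep^2e^{-b\ep|t|/2},\qquad
\|\cE(u_0)\|_{H^1}\le C\ep^2e^{-c_2(1/\ep+|t|)} .
\]
Fix $\beta$ as in Lemma \ref{lem:res} with $\beta(T+1)\le c_2/2$, and let
$t_0=-T/\ep$. Then $\iota\le C\ep^2e^{-c_2/(2\ep)}$.

On a square of side $R$, the parameters $z_j$ and $\theta_j$ vary by $O(\ep R)$.
For small $\ep$, at most one wave comes within distance $|\log\ep|/(2\kappa)$ of
the square. So the assumptions of Proposition \ref{pr:shadow} hold for
small $\ep$. The resulting solution $u$ gives $\psi^+=e^{-\mi\Lambda t}u$, and
(\ref{eq:main1}) follows.

In case (ii), we also apply Proposition \ref{pr:shadow} to $\Theta u_0(-t)$ and
reverse time, which gives $\psi^-$. For $|t|\le T/\ep$, both solutions are within
$C\ep^2e^{-c_2/(2\ep)}$ of $e^{-\mi\Lambda t}u_0$. This proves (\ref{eq:main3}). \qed

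\begin{rem}\label{rem:sym}
The iterates are $2\pi$-periodic in each $\theta_j$. By {\rm(\ref{eq:F})} and
{\rm(\ref{eq:iter})}, the substitution $(z,\theta,v,\nu)\to(z,-\theta,-v,\nu)$ changes
$w_j^n$ into $\Theta w_j^n$. It preserves the first component of $a_j^n$ and
reverses the second. Suppose that all $v_j(0)=0$ and all $\theta_j(0)\in\pi\mathbb{Z}$.
Since $s(t)$ is even, uniqueness for {\rm(\ref{eq:ode})} shows that $z_j(t)$ and
$\nu_j(t)$ are even. In case {\rm(ii)}, each outgoing wave of $\psi^+$ then has
exactly the frequency, and exactly the opposite velocity, of the
corresponding incoming wave of $\psi^-$.
\end{rem}

\section{Binary collisions}

For $N=2$, the sums $z_1+z_2$ and $\theta_1+\theta_2$ have zero acceleration in
(\ref{eq:red}). With $\vartheta=\vartheta_1$ and $\zeta=\log(2g\kappa^2/M)-\kappa d_1$, the
remaining equations are
\begin{equation}\label{eq:two}
\zeta''=e^\zeta\cos\vartheta,\qquad\vartheta''=\mu e^\zeta\sin\vartheta,\qquad
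\mu=\frac{M}{\kappa^2I}=\frac{(1-\kappa^2)\artanh\kappa}{\kappa}.
\end{equation}
The same system was derived formally for Schr\"odinger equations by Zhu
and Yang \cite{zy}, who found fractal scattering numerically for $\mu>1$.
For the Dirac model, $0<\mu<1$ at every frequency.

\subsection{Two initially resting waves}

To apply Theorem \ref{th:main}, we check that the relevant orbits scatter.

\begin{lem}\label{lem:two}
Let $0<\mu<1$. A solution of {\rm(\ref{eq:two})} with $\zeta'(0)=\vartheta'(0)=0$ and
$\vartheta(0)=\vartheta_0\in(0,\pi)$ exists for all $\tau\ge0$, and
$\zeta'(+\infty)<0<\vartheta'(+\infty)$.
\end{lem}

\begin{pf}
Put $k=1/\mu>1$ and $\Omega=\vartheta'$, which is positive for small $\tau>0$. While
$\Omega>0$, the functions
\[
\mathcal{K}=\Omega^{k-1}(e^\zeta\sin\vartheta-\zeta'\Omega),\qquad h=e^\zeta\Omega^{-k}
\]
satisfy
\[
\mathcal{K}'=(1-\mu)\Omega^{k-2}e^{2\zeta}\sin^2\vartheta,\qquad h'/h=-\mathcal{K}\Omega^{-k}.
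\]
Thus $\mathcal{K}$ is positive and nondecreasing for $\tau>0$. It would tend to zero
at a zero of $\Omega$, so $\Omega>0$ as long as the solution exists.

While $\vartheta\le\pi$ we have $\cos\vartheta\le\cot\vartheta_0\sin\vartheta$, and therefore
$\zeta-\zeta(0)\le k\cot\vartheta_0\,(\vartheta-\vartheta_0)$. The accelerations stay bounded and
$\vartheta''\ge0$. So $\vartheta$ reaches $\pi$ at a finite time $\tau_1$. For $\tau\ge\tau_1$,
\[
\int_{\tau_1}^\tau\Omega^{1-k}\Omega'=\mu\int_{\tau_1}^\tau h\,\vartheta'\sin\vartheta
=-\mu h(1+\cos\vartheta)+\mu\int_{\tau_1}^\tau h'(1+\cos\vartheta)\le0 .
\]
Hence $\Omega\le\Omega(\tau_1)$, and $h'/h\le-\mathcal{K}(\tau_1)\Omega(\tau_1)^{-k}$. It follows that
$e^\zeta=h\Omega^k$ decays exponentially. The solution is therefore global, and
$\zeta'$ and $\Omega$ have limits. Finally,
$-\zeta'(+\infty)\Omega(+\infty)^k\ge\mathcal{K}(\tau_1)>0$. \qed
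\end{pf}

By reflection in $x$, it is enough to consider phase differences in $(0,\pi]$.

\begin{thm}\label{th:binary}
Let $0<\Lambda<1$ and $\vartheta_0\in(0,\pi]$. For all sufficiently large $D$,
equation {\rm(\ref{eq:dirac})} has a solution on $[0,\infty)$ with
\[
\big\|\psi(0)-\phi(\cdot+D/2)-e^{\mi\vartheta_0}\phi(\cdot-D/2)\big\|_{H^1}\le Ce^{-\kappa D}
\]
that satisfies {\rm(\ref{eq:main1})} with $\ep=e^{-\kappa D/2}$. The distance between
the two waves satisfies $d_1(t)\ge D-C+c\ep t$. Moreover:

{\rm(a)} If $\cos\vartheta_0<0$, then $\dot d_1(t)>0$ for all $t>0$. If $\cos\vartheta_0>0$,
the waves first approach each other and later separate.

{\rm(b)} If $\vartheta_0=\pi$, then
$\dot d_1(t)=2v_D\tanh(\kappa v_Dt)+O(De^{-\kappa D})$ uniformly in $t\ge0$. The final
velocities are $\pm v_D+O(De^{-\kappa D})$, where
\begin{equation}\label{eq:speed}
v_D=\sqrt{\frac gM}\,e^{-\kappa D/2}
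=\frac{2\kappa^{3/2}}{\Lambda\sqrt{\artanh\kappa}}\,e^{-\kappa D/2}.
\end{equation}

{\rm(c)} If $\vartheta_0\ne\pi$, then the final charge of the right wave exceeds
that of the left wave by an amount of exact order $e^{-\kappa D/2}$.
\end{thm}

\begin{pf}
Let $q_*$ start at rest with $d_1=0$, $\theta_1=0$ and $\theta_2=\vartheta_0$. Then $q_\ep$
starts with distance $D$. If $\vartheta_0=\pi$, then $\vartheta\equiv\pi$, and along $q_\ep$
\begin{equation}\label{eq:logcosh}
d_1=D+\frac2\kappa\log\cosh(\kappa v_Dt).
\end{equation}
Otherwise Lemma \ref{lem:two} applies. In both cases $q_*$ scatters. We
apply Theorem \ref{th:main} and translate in $x$. Integrating
(\ref{eq:main2}) gives
\begin{equation}\label{eq:vel}
|\dot q-\dot q_\ep|\le C\ep^2|\log\ep|\min\{\ep t,1\}.
\end{equation}
This proves the lower bound on $d_1$ and part (b).

Along $q_*$, the quantity
$E_0=\frac M4d_1'^2-\frac I4\vartheta'^2-ge^{-\kappa d_1}\cos\vartheta$ is conserved, so
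$E_0=-g\cos\vartheta_0$. Hence
\[
d_1''=\frac{2\kappa}M\Big(E_0-\frac M4d_1'^2+\frac I4\vartheta'^2\Big)
\ge\frac\kappa2\Big(\frac{4E_0}M-d_1'^2\Big).
\]
If $\cos\vartheta_0<0$, comparison gives $d_1'\ge c\min\{\tau,1\}$, and (\ref{eq:vel})
yields $\dot d_1>0$ along $q$. If $\cos\vartheta_0>0$, then $\dot d_1(0)=0$, and
$\ddot d_1(0)<0$ by (\ref{eq:main2}). This proves (a).

The final charges are $Q(\omega_j)=Q(\Lambda)+I\nu_j(+\infty)+O(\ep^2)$. Part (c) follows
from (\ref{eq:final}) and $\vartheta'(+\infty)>0$. \qed
\end{pf}

Formula (\ref{eq:speed}) quantifies the dependence on the initial distance
observed in \cite{st06}. For $\vartheta_0\neq\pi$, the phase difference ends up
rotating at a nonzero constant rate. This agrees qualitatively with the
periodic evolution of the relative phase reported in \cite{st08}.

\subsection{Two out-of-phase waves moving towards each other}

The orbit (\ref{eq:logcosh}) scatters in both directions. Let $v=v_D$ be
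small and fix $T$. Theorem \ref{th:main}(ii) gives a solution that consists,
as $t\to-\infty$, of exactly two waves approaching each other with speeds
$v+O(v^2|\log v|)$. They turn back at the distance
\[
D=\frac1\kappa\log\frac{g}{Mv^2}.
\]
For $|t|\le T/v$, this solution is within $e^{-c/v}$ in $H^1$ of a solution that
consists of exactly two waves as $t\to+\infty$. By Remark \ref{rem:sym}, these
outgoing waves have the same frequencies as the incoming ones, and
reversed velocities.

\section{Ternary and multiple collisions}

We first consider waves with alternating phases.

\begin{thm}\label{th:toda}
Fix $0<\Lambda<1$, $N\ge2$ and $\ell_1,\dots,\ell_{N-1}\in\R$. Let $x_{j+1}-x_j=D+\ell_j$.
For all sufficiently large $D$, there is a solution on $[0,\infty)$ with
\[
\Big\|\psi(0)-\sum_j(-1)^j\phi(\cdot-x_j)\Big\|_{H^1}\le Ce^{-\kappa D}
\]
that satisfies {\rm(\ref{eq:main1})} with $\ep=e^{-\kappa D/2}$, and whose distances
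satisfy $d_j(t)\ge D-C+c\ep t$. Up to $O(De^{-\kappa D})$, its final velocities are
the eigenvalues, in increasing order, of the symmetric tridiagonal
$N\times N$ matrix with zero diagonal and off-diagonal entries
$v_De^{-\kappa\ell_j/2}$.
\end{thm}

\begin{pf}
Let $q_*$ start at rest with $d_j=\ell_j$ and $\theta_j=j\pi$. The phases stay
constant. In the variables $v_j=z_j'$ and $b_j=\sqrt{g/M}\,e^{-\kappa d_j/2}$, with
$b_0=b_N=0$, the system (\ref{eq:red}) becomes
\[
v_j'=\kappa(b_{j-1}^2-b_j^2),\qquad b_j'=\tfrac\kappa2b_j(v_j-v_{j+1}).
\]
This is the open Toda lattice. By Moser's theorem \cite{moser}, its
solutions are global, and the Jacobi matrix with diagonal $v_j$ and
off-diagonal $b_j>0$ has constant simple eigenvalues. Moreover, the $v_j$
converge to these eigenvalues, in increasing order, as $\tau\to+\infty$. So
$q_*$ scatters, and Theorem \ref{th:main} and (\ref{eq:final}) apply. \qed
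\end{pf}

For equal spacings, the final velocities are $-2v_D\cos(j\pi/(N+1))$ to
leading order. In a ternary collision they are $0$ and $\pm\sqrt2\,v_D$.

In-phase waves attract each other. They can nevertheless escape with
vanishing velocities.

\begin{thm}\label{th:cluster}
Let $0<\Lambda<1$, $N\ge2$ and $0<\alpha<1$. Define $x_j(t)$ by $\sum_jx_j=0$ and
\[
x_{j+1}(t)-x_j(t)=\frac1\kappa\log\frac{g\kappa^2t^2}{Mj(N-j)} .
\]
There is a solution of {\rm(\ref{eq:dirac})} on some interval $[t_0,\infty)$ such that
\[
\Big\|\psi(t)-e^{-\mi\Lambda t}\sum_j\phi(\cdot-x_j(t))\Big\|_{H^1}\le Ct^{-\alpha}.
\]
\end{thm}

\begin{pf}
The curve $q_c=(x_j,0)_j$ solves (\ref{eq:red}), since both sides of the
first equation equal $M(N+1-2j)/(\kappa t^2)$. Also $F'(q_c)=t^{-2}F_0$ with a
constant matrix $F_0$. In the variable $\log t$, the equation
$\ddot\xi=t^{-2}F_0\xi$ has constant coefficients. Increasing $\alpha$ if necessary,
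we may assume that none of its characteristic exponents has real part $-\alpha$.

We now solve $\ddot\xi-t^{-2}F_0\xi=f$ on $[t_0,\infty)$ by variation of constants.
Modes with real part below $-\alpha$ are integrated from $t_0$, and the others
from infinity. This gives a linear solution operator $\xi=\mathcal{G}f$ with
\[
\|\xi\|_*:=\sup_{t\ge t_0}t^\alpha(|\xi|+t|\dot\xi|)\le C\sup_{t\ge t_0}t^{2+\alpha}|f|,
\]
where $C$ does not depend on $t_0$.

Let $q=q_c+\xi$ with $\|\xi\|_*\le1$. For a large constant $K_1$ and large $t_0$,
condition (\ref{eq:hyp}) holds at time $t$ with $\ep=K_1/t$ and $r=2$, and
$\rho=O(t^{-2})$. Put $s(t)=c_0t/K_1$. By (\ref{eq:slow1}) and Taylor's formula,
\[
f(\xi):=a^{s(t)}(q,\dot q)-F(q_c)-t^{-2}F_0\xi=O(t^{-3}\log t+t^{-2-2\alpha}).
\]
So $\xi\mapsto\mathcal{G}f(\xi)$ maps the convex set $\|\xi\|_*\le1$ into itself for large
$t_0$. In the topology of $C^1_{\rm loc}$ this map is continuous, by dominated
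convergence. Its image is relatively compact, because the second
derivatives are uniformly bounded. The Schauder--Tychonoff theorem gives a
fixed point, that is, a solution of $\ddot q=a^{s(t)}(q,\dot q)$.

By Proposition \ref{pr:slow}, the corresponding function (\ref{eq:ansatz})
satisfies
\[
\|u_0-\Psi(q,\dot q)\|_{H^2}\le Ct^{-2},\qquad\|\cE(u_0)\|_{H^1}\le Ce^{-ct}.
\]
As before, Proposition \ref{pr:shadow} applies with some $\beta<c$ once $t_0$ is
large. Since $|q-q_c|+|\dot q|\le Ct^{-\alpha}$, the result follows. \qed
\end{pf}

\section{Discussions and Conclusions}

We have proved that the system (\ref{eq:red}), with the explicit constants
(\ref{eq:const}), is realized by exact solutions of the nonlinear Dirac
model along each of its scattering orbits, at large separation and for
every frequency. The solutions obtained show: (a) full repulsion of
out-of-phase waves, with final speeds proportional to $e^{-\kappa D/2}$;
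(b) separation of two resting waves for every nonzero phase difference,
with a transfer of charge unless that difference is $\pi$; (c) slow
collisions that are elastic to exponential accuracy; (d) in-phase clusters
of any size. One-humped and two-humped waves obey the same law.

These are existence results. The initial data in Theorems \ref{th:binary}
and \ref{th:toda} differ from the plain superpositions used in \cite{st06} by
$O(e^{-\kappa D})$, which is the size of the tail of one wave at the centre of
its neighbour. We do not prove that the solutions are stable, nor that the
plain superposition follows them for all time. Likewise, (\ref{eq:main3})
compares the incoming and outgoing solutions for $|t|\le T/\ep$ with $T$
arbitrary but fixed. The constants are not uniform as $\Lambda\to0$. The
collapse of two-humped waves seen in \cite{st06} involves overlap and lies
outside the regime treated here. It would be interesting to decide whether
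it is caused by an instability of the solutions constructed above.

\begin{thebibliography}{99}
\small

\bibitem{soler} M. Soler, Classical, stable, nonlinear spinor field with
positive rest energy, Phys. Rev. D 1(1970), 2766-2769.

\bibitem{gn} D.J. Gross, A. Neveu, Dynamical symmetry breaking in
asymptotically free field theories, Phys. Rev. D 10(1974), 3235-3253.

\bibitem{ac} A. Alvarez, B. Carreras, Interaction dynamics for the solitary
waves of a nonlinear Dirac model, Phys. Lett. A 86(1981), 327-332.

\bibitem{st06} S.H. Shao, H.Z. Tang, Interaction for solitary waves with a
phase difference in a nonlinear Dirac model, arXiv:nlin/0604033.

\bibitem{st08} S.H. Shao, H.Z. Tang, Interaction of solitary waves with a
phase shift in a nonlinear Dirac model, Commun. Comput. Phys. 3(2008),
950-967.

\bibitem{xst} J. Xu, S.H. Shao, H.Z. Tang, Numerical methods for nonlinear
Dirac equation, J. Comput. Phys. 245(2013), 131-149.

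\bibitem{bc} N. Boussa\"{\i}d, A. Comech, Nonlinear Dirac Equation: Spectral
Stability of Solitary Waves, Amer. Math. Soc., Providence, 2019.

\bibitem{cps} A. Comech, T.V. Phan, A. Stefanov, Asymptotic stability of
solitary waves in generalized Gross--Neveu model, Ann. Inst. H. Poincar\'e
Anal. Non Lin\'eaire 34(2017), 157-196.

\bibitem{bclm} N. Boussa\"{\i}d, A. Comech, J. L\"uhrmann, M. McNulty, On the
point spectrum and virtual levels of the linearization at solitary waves in
the Gross--Neveu model, arXiv:2612.48702.

\bibitem{ks} V.I. Karpman, V.V. Solov'ev, A perturbational approach to the
two-soliton systems, Physica D 3(1981), 487-502.

\bibitem{gkue} V.S. Gerdjikov, D.J. Kaup, I.M. Uzunov, E.G. Evstatiev,
Asymptotic behavior of $N$-soliton trains of the nonlinear Schr\"odinger
equation, Phys. Rev. Lett. 77(1996), 3943-3946.

\bibitem{zy} Y. Zhu, J. Yang, Universal fractal structures in the weak
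interaction of solitary waves in generalized nonlinear Schr\"odinger
equations, Phys. Rev. E 75(2007), 036605.

\bibitem{hl} J. Holmer, Q. Lin, Phase-driven interaction of widely separated
nonlinear Schr\"odinger solitons, arXiv:1108.4859.

\bibitem{mou} A. Moutinho, Collision of two solitons for 1d nonlinear
Schr\"odinger equation with the same mass, arXiv:2403.12336.

\bibitem{ng} T.V. Nguyen, Existence of multi-solitary waves with logarithmic
relative distances for the NLS equation, arXiv:1611.08869.

\bibitem{mac} R.S. MacKay, Slow manifolds, in: Energy Localisation and
Transfer, World Scientific, 2004, 149-192.

\bibitem{nei} A.I. Neishtadt, The separation of motions in systems with
rapidly rotating phase, J. Appl. Math. Mech. 48(1984), 133-139.

\bibitem{kw} K.U. Kristiansen, C. Wulff, Exponential estimates of symplectic
slow manifolds, arXiv:1208.4219.

\bibitem{hun} W. Hunziker, Distortion analyticity and molecular resonance
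curves, Ann. Inst. H. Poincar\'e Phys. Th\'eor. 45(1986), 339-358.

\bibitem{cl} R. C\^ote, S. Le Coz, High-speed excited multi-solitons in
nonlinear Schr\"odinger equations, J. Math. Pures Appl. 96(2011), 135-166.

\bibitem{moser} J. Moser, Finitely many mass points on the line under the
influence of an exponential potential -- an integrable system, in: Lecture
Notes in Phys. 38, Springer, 1975, 467-497.

\end{thebibliography}
\end{document}
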